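\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{obs}[lem]{Observation}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\vp}{\varphi}
\newcommand{\M}{{\cal M}}
\begin{document}
\title{Dynamic colorings of $K_t$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper vertex coloring of a graph is {\it dynamic} if every vertex of
degree at least 2 has two neighbors of different colors.

Kim, Lee and Oum proved that every connected $K_5$-minor-free graph
other than $C_5$ has a dynamic 4-coloring, and that $O(t\sqrt{\log t})$
colors suffice for $K_t$-minor-free graphs. This leaves the following
question. For $t\geq 6$, does the class of $K_t$-minor-free graphs need
more colors for dynamic colorings than for ordinary ones?

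We show that no additional color is needed if $t$ is large, and that at
most one is needed for every $t\geq 5$. More generally, let $k\geq 4$
and let $G$ be a graph all of whose minors are $k$-colorable. Then $G$
has a dynamic coloring with $k+1$ colors, and with $k$ colors if $k$
exceeds an absolute constant. In particular, for large $t$ Hadwiger's
conjecture is equivalent to its dynamic version.
\end{abstract}

\section{Introduction}

Dynamic colorings were introduced in 2001 by Montgomery \cite{Mont}.
They are also known as 2-hued colorings. Much of the literature on them
concerns planar graphs and other minor-closed classes; see the survey
\cite{Survey}.

All graphs in this paper are finite and simple. We write $N(v)$ for the
set of neighbors of a vertex $v$ and $d(v)$ for its degree. For
$S\subseteq V(G)$, the set $N[S]$ consists of $S$ and all neighbors of
vertices of $S$. A {\it $k$-coloring} of $G$ is a map
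$\vp:V(G)\to\{1,\dots,k\}$ under which adjacent vertices have different
colors. A vertex $v$ is {\it dynamic} under $\vp$ if $d(v)\leq 1$ or
$\vp$ takes at least two values on $N(v)$. The coloring is {\it dynamic}
if all vertices are dynamic. The least $k$ for which $G$ has a dynamic
$k$-coloring is denoted by $\chi_d(G)$. Clearly
$\chi_d(G)\geq\chi(G)$.

For general graphs $\chi_d$ is not bounded by any function of $\chi$.
For planar graphs, however, the bound of the Four Color Theorem remains
valid, with the single exception $\chi_d(C_5)=5$.

\begin{theo}[\cite{KLP}]
If\/ $G$ is a connected planar graph other than\/ $C_5$, then\/
$\chi_d(G)\leq 4$.
\end{theo}

Kim, Lee and Oum \cite{KLO} took up the problem of bounding $\chi_d$ for
graphs with an excluded complete minor.

\begin{theo}[\cite{KLO}] \label{klo}
If\/ $G$ is a connected\/ $K_5$-minor-free graph other than\/ $C_5$,
then\/ $\chi_d(G)\leq 4$. For general\/ $t$, every\/ $K_t$-minor-free
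graph\/ $G$ satisfies\/ $\chi_d(G)=O(t\sqrt{\log t})$.
\end{theo}

Let $h(t)$ and $h_d(t)$ be the largest values of $\chi$ and of $\chi_d$,
respectively, on $K_t$-minor-free graphs. Then
$h_d(t)\geq h(t)\geq t-1$, and Hadwiger's conjecture for $K_t$ is the
assertion $h(t)=t-1$. Theorem~\ref{klo} settles the case $t=5$ and
leaves the larger cases open.

\begin{prob} \label{p1}
Let\/ $t\geq 6$. How large is\/ $h_d(t)$ compared with\/ $h(t)$? In
particular, is\/ $h_d(t)=h(t)$?
\end{prob}

Our arguments do not require the value of $h(t)$, and they apply to all
minor-closed classes. Let $\M_k$ be the class of graphs all of whose
minors are $k$-colorable.

\begin{prob} \label{p2}
Let\/ $k\geq 4$. What is the largest value of\/ $\chi_d(G)$ for\/
$G\in\M_k$?
\end{prob}

The graph $K_k$ shows that this value is at least $k$. The best upper
bound we know from earlier methods is about $2k$. Indeed, Fabrici,
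Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{FLRS} color planar graphs
with eight colors under a condition stronger than being dynamic, and
their contraction argument gives $2k$ colors in $\M_k$. Jim\'enez,
Lintzmayer and Sambinelli \cite{JLS} recently improved eight to seven.
For the related odd colorings of $K_{k+1}$-minor-free graphs they obtain
$2k-1$ colors whenever $h(k+1)=k$.

In this paper we solve Problem~\ref{p2} for all sufficiently large $k$,
and we determine the answer up to one color for the remaining $k$.

\begin{theo} \label{plusone}
If\/ $k\geq 4$ and\/ $G\in\M_k$, then\/ $\chi_d(G)\leq k+1$.
\end{theo}

\begin{theo} \label{exact}
There is a constant\/ $k_0$ such that\/ $\chi_d(G)\leq k$ whenever\/
$k\geq k_0$ and\/ $G\in\M_k$.
\end{theo}

Every $K_t$-minor-free graph belongs to $\M_{h(t)}$. So we obtain the
following answer to Problem~\ref{p1}.

\begin{cor} \label{cor}
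We have\/ $h_d(t)\leq h(t)+1$ for all\/ $t\geq 5$, and\/ $h_d(t)=h(t)$
for all\/ $t>k_0$.
\end{cor}

Robertson, Seymour and Thomas \cite{RST} proved that $h(6)=5$. Hence
every $K_6$-minor-free graph has a dynamic 6-coloring. Any other bound
on $h(t)$, such as the linear one in the preprint \cite{OAI}, passes to
$h_d(t)$ in the same way. The tables below show what is now known.

\medskip
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{minipage}[t]{5.6cm}
{\bf Table 1:} the class $\M_k$\\[1ex]
\begin{tabular}{|c|c|}
\hline
$k$ & $\max\chi_d$ \\ \hline
$4$ & $5$ \\ \hline
$5\leq k<k_0$ & $k$ or $k+1$ \\ \hline
$k\geq k_0$ & $k$ \\ \hline
\end{tabular}
\end{minipage}
\begin{minipage}[t]{5.6cm}
{\bf Table 2:} $K_t$-minor-free graphs\\[1ex]
\begin{tabular}{|c|c|}
\hline
$t$ & $h_d(t)-h(t)$ \\ \hline
$5$ & $1$ \\ \hline
$6\leq t\leq k_0$ & $0$ or $1$ \\ \hline
$t>k_0$ & $0$ \\ \hline
\end{tabular}
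\end{minipage}
\end{center}
\medskip

Apart from Hall's theorem, the only outside result needed for
Theorems~\ref{plusone} and~\ref{exact} is the following theorem of
Kostochka and Thomason.

\begin{theo}[\cite{Kost,Thom}] \label{kt}
There is a constant\/ $c$ such that, for\/ $t\geq 2$, every\/
$K_t$-minor-free graph on\/ $n$ vertices has at most\/
$c\,t\sqrt{\log t}\;n$ edges.
\end{theo}

Section 2 introduces thin graphs and gives two examples showing the
limits of our results. In Section 3 we prove that $k$ colors suffice to
make all vertices of a thin induced subgraph dynamic. We deduce
Theorem~\ref{plusone} in Section 4 and Theorem~\ref{exact} in Section 5.
Section 6 lists the questions that remain.

\section{Observations}

Let $y$ be a vertex of a graph $F$. A {\it cover} of $y$ in $F$ is a set
$C\subseteq V(F)\setminus\{y\}$ such that every neighbor of $y$ lies in
$C$ or has a neighbor in $C$. We call $F$ {\it $q$-thin} if every
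nonempty induced subgraph $F'$ of $F$ has a vertex with a cover in $F'$
of size at most $q$. Since $N(y)$ is a cover of $y$, the following is
immediate.

\begin{obs} \label{thin}
Every graph of maximum degree at most\/ $q$ is\/ $q$-thin, and every
induced subgraph of a\/ $q$-thin graph is\/ $q$-thin.
\end{obs}

A well-known example shows that our theorems need an assumption on the
minors of $G$, and not only on $G$ itself.

\begin{obs}
For every\/ $n$ there is a bipartite graph\/ $G$ with\/
$\chi_d(G)\geq n$.
\end{obs}

To see this, subdivide every edge of $K_n$ once. A subdividing vertex is
dynamic only if its two neighbors have different colors.

A coloring is {\it 3-dynamic} if every vertex $v$ has at least
$\min\{3,d(v)\}$ colors on $N(v)$. For such colorings no fixed number of
additional colors is enough.

\begin{prop}
For infinitely many\/ $k$ there is a graph in\/ $\M_k$ every 3-dynamic
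coloring of which uses more than\/ $\sqrt{3/2}\,(k-1)$ colors.
\end{prop}

{\bf Proof.} Take a Steiner triple system on $m\geq 7$ points, and let
$G$ be the incidence graph of its points and its $m(m-1)/6$ triples. In
a 3-dynamic coloring all $m$ points have different colors.

Suppose that $G$ has a minor of chromatic number $j\geq 5$. Then it has
a $j$-critical minor $J$. This graph has minimum degree at least 4 and
at least $\binom{j}{2}$ edges. Thus no branch set of $J$ is a single
triple. So each triple that lies in a branch set has an edge inside that
set, and it contributes at most two edges to $J$. Hence
$\binom{j}{2}\leq m(m-1)/3$, which gives $j-1<\sqrt{2/3}\,m$. Therefore
$G\in\M_k$ for $k=\lceil\sqrt{2/3}\,m\rceil$, and
$m>\sqrt{3/2}\,(k-1)$. \hfill $\Box$

\section{Thin induced subgraphs}

Both main theorems rest on the next lemma. In its proof we contract a
vertex together with an independent set of its neighbors, as Dirac
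\cite{Dirac} did in his work on contraction-critical graphs.

\begin{lem} \label{main}
Let\/ $k\geq 4$, let\/ $H\in\M_k$, and let\/ $U\subseteq V(H)$ be such
that\/ $H[U]$ is\/ $(k-3)$-thin. Then\/ $H$ has a\/ $k$-coloring under
which all vertices of\/ $U$ are dynamic.
\end{lem}

{\bf Proof.} Let $(H,U)$ be a counterexample with $|U|$ minimum. Degrees
and neighborhoods refer to $H$ unless we say otherwise. Since $H$ is
$k$-colorable, $U$ is nonempty. A vertex that has degree at most 1 or
lies in a triangle is dynamic under every coloring, so it could be
removed from $U$. Hence
\begin{equation} \label{indep}
\text{$d(u)\geq 2$ and $N(u)$ is independent, for every $u\in U$.}
\end{equation}

Call $y\in U$ {\it reducible} if there is a set
$C\subseteq V(H)\setminus\{y\}$ with $|C|\leq k-3$ such that every
vertex of $N(y)\cap U$ has a neighbor in $C$.

\medskip

{\bf Claim:} {\it There is a reducible vertex.}

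\smallskip

Since $H[U]$ is $(k-3)$-thin, some $y\in U$ has a cover $C_0$ in $H[U]$
with $|C_0|\leq k-3$. Form $C$ from $C_0$ by replacing each
$u\in C_0\cap N(y)$ with a neighbor of $u$ other than $y$. Such a
neighbor exists by (\ref{indep}). Now let $u\in N(y)\cap U$. If
$u\in C_0$, then $u$ is adjacent to its replacement. Otherwise $u$ has a
neighbor in $C_0$. By (\ref{indep}) this neighbor is not in $N(y)$, so
it belongs to $C$. This proves the claim.

\medskip

Choose a reducible vertex $y$ of minimum degree, with a corresponding
set $C$. Fix $a\in N(y)$ and let $Z=N(y)\setminus\{a\}$. The set $Z$ is
nonempty and independent. Moreover,
\begin{equation} \label{twin}
\text{no vertex $x\in U$ satisfies $N(x)\subseteq Z$.}
\end{equation}
Indeed, such an $x$ would have $d(x)<d(y)$, and the set $\{y\}$ would
show that $x$ is reducible.

Form $H'$ from $H$ by contracting $Z\cup\{y\}$ to a single vertex $z$,
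and let $U'=U\setminus N[\{y\}]$. Then $H'\in\M_k$, the graph
$H'[U']=H[U']$ is $(k-3)$-thin, and $|U'|<|U|$. So $H'$ has a
$k$-coloring $\vp'$ under which all vertices of $U'$ are dynamic.

Give every vertex of $Z$ the color $\vp'(z)$, and keep the colors of all
vertices outside $Z\cup\{y\}$. As $Z$ is independent, this is a coloring
of $H-y$. Now give $y$ a color different from $\vp'(z)$, from $\vp'(a)$,
and from the colors on $C$. At most $k-1$ colors are excluded, so we
obtain a $k$-coloring $\vp$ of $H$. We check that every $x\in U$ is
dynamic under $\vp$. There are three cases.

\medskip

{\bf (a) \boldmath $x=y$.}

\smallskip

The colors $\vp'(z)$ and $\vp'(a)$ both occur on $N(y)$. They differ,
since $z$ and $a$ are adjacent in $H'$.

\medskip

{\bf (b) \boldmath $x\in N(y)$.}

\smallskip

The vertex $x$ is adjacent to $y$ and to a vertex of $C$, and these two
have different colors.

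\medskip

{\bf (c) \boldmath $x\in U'$.}

\smallskip

Here $y\notin N(x)$. By (\ref{indep}) and (\ref{twin}), the vertex $x$
has at least two neighbors in $H'$. So at least two colors occur on its
neighborhood in $H'$. The same colors occur on its neighborhood in $H$.

\medskip

Thus $(H,U)$ is not a counterexample. \hfill $\Box$

\section{One additional color}

We use color $k+1$ on an independent set $S$, which makes the neighbors
of $S$ dynamic. Before coloring the rest, we remove the vertices of $S$
and join some of their neighbors by new edges, in such a way that the
resulting graph is a minor of $G$. Cranston, Pruchnewski, Tuza and Voigt
\cite{CPTV} use such edges to control the colors around removed
vertices. In \cite{FLRS,JLS} contractions are combined with separate
colors for the removed vertices.

\medskip

{\bf Proof of Theorem \ref{plusone}.} For a sequence $s_1,\dots,s_m$ of
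vertices of $G$, let $S_i=\{s_1,\dots,s_i\}$ and
$U_i=V(G)\setminus N[S_i]$, where $U_0=V(G)$. Choose a longest sequence
with the following two properties.
\begin{itemize}
\item[(i)] For every $i$, the vertex $s_i$ lies in $U_{i-1}$ and has two
distinct neighbors $a_i,b_i\in U_{i-1}$.
\item[(ii)] No vertex of degree at least 2 has all its neighbors in
$S_m$.
\end{itemize}
The empty sequence has both properties, so the choice is possible. Let
$S=S_m$ and $U=U_m$. By (i), the set $S$ is independent. Since
$a_i,b_i\in U_{i-1}\setminus U_i$, the pairs $\{a_i,b_i\}$ are pairwise
disjoint.

Let $U^+$ be the set of vertices of $U$ with at least two neighbors in
$U$, and let $U^-=U\setminus U^+$. The graph $G[U^-]$ has maximum degree
at most 1. By Observation~\ref{thin} it is $(k-3)$-thin.

Appending a vertex $u\in U^+$ to the sequence would preserve (i), so it
must destroy (ii). Hence $u$ has a neighbor $w_u$ of degree at least 2
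whose other neighbors all lie in $S$. As $w_u$ has a neighbor in $S$, it
lies neither in $S$ nor in $U$. The vertices $w_u$ are distinct, because
$u$ is the only neighbor of $w_u$ outside $S$. Let
$W=\{w_u\mid u\in U^+\}$. All neighbors of vertices of $W$ lie in
$S\cup U^+$.

Form $H$ from $G-(S\cup W)$ by adding the edge $a_ib_i$, if it is not
already present, for every $i$ with $a_i,b_i\notin W$. This edge can be
obtained by contracting one edge of the path $a_is_ib_i$. So $H$ is a
minor of $G$, and $H\in\M_k$. A vertex of $U^-$ has no neighbor in
$S\cup W$ and is incident with no new edge. Thus it has the same
neighbors in $H$ as in $G$. By Lemma~\ref{main}, there is a $k$-coloring
of $H$ under which all vertices of $U^-$ are dynamic.

Give color $k+1$ to all vertices of $S$. Then color the vertices of $W$
one at a time, from $\{1,\dots,k\}$. For $w_u$, fix a neighbor $u'$ of
$u$ in $U$ and avoid the colors of $u$ and $u'$. If $w_u$ belongs to a
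pair $\{a_i,b_i\}$ whose other member is already colored, then avoid the
color of that member too. At most three colors are excluded, and
$k\geq 4$. We obtain a $(k+1)$-coloring of $G$.

Each $s_i$ is dynamic, since $a_i$ and $b_i$ have different colors. Each
$u\in U^+$ is dynamic, since $w_u$ and $u'$ have different colors. The
vertices of $U^-$ are dynamic by the choice of the coloring of $H$.
Finally, let $v\in N[S]\setminus S$ have degree at least 2. Then $v$ has
a neighbor of color $k+1$, and by (ii) it also has a neighbor of another
color. So the coloring is dynamic. \hfill $\Box$

\medskip

\noindent
{\bf Remark:} For $k=4$ the additional color is necessary, as $C_5$
shows.

\section{The case of large $k$}

For large $k$ we show that Lemma~\ref{main} applies with $U=V(H)$. If no
vertex has a small cover, then we can select large parts of many
neighborhoods so that any two parts overlap very little. Contracting
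stars then yields a minor that is too dense. The principle that graphs
without large complete bipartite subgraphs have unusually dense minors
is due to K\"uhn and Osthus \cite{KO}; see also Krivelevich and Sudakov
\cite{KS}. Our overlaps are not bounded by a constant, so we give the
argument in full.

\begin{lem} \label{cover}
There is a constant\/ $q_0$ such that, for every integer\/ $q\geq q_0$,
every nonempty\/ $K_{q+4}$-minor-free graph has a vertex with a cover of
size at most\/ $q$.
\end{lem}

{\bf Proof.} Let $q$ be sufficiently large. Suppose that $F$ is a
$K_{q+4}$-minor-free graph on $n\geq 1$ vertices in which every cover of
every vertex has more than $q$ elements. Put
$$\lambda=\lceil\log_2 q\rceil,\qquad s=8\lambda,\qquad \ell=10\lambda,
\qquad \Delta=80q\lambda^2,\qquad \delta=q/64.$$
By Theorem~\ref{kt},
\begin{equation} \label{dens}
|E(J)|\leq q\lambda\,|V(J)|\quad\text{for every minor $J$ of $F$.}
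\end{equation}
Let
$$L=\{v\in V(F)\mid d(v)\leq 4q\lambda\}\quad\text{and}\quad
B=\{v\in V(F)\mid d(v)>\Delta\}.$$
These sets are disjoint. The degree sum of $F$ is at most $2q\lambda n$,
so $|L|\geq n/2$ and $|B|\leq n/(40\lambda)$.

\medskip

{\bf Claim 1:} {\it For every $y\in L$ there is a set
$M(y)\subseteq N(y)$ with $|M(y)|>q/2$ such that every vertex other than
$y$ has fewer than $s$ neighbors in $M(y)$.}

\smallskip

Start with $M=N(y)$. As long as some vertex $x\neq y$ has at least $s$
neighbors in $M$, record $x$ and delete these neighbors from $M$. This
happens at most $4q\lambda/s=q/2$ times. The recorded vertices together
with the final set $M$ form a cover of $y$. Hence $|M|>q/2$, which
proves the claim.

\medskip

In particular, $|M(y)\cap M(y')|<s$ for distinct $y,y'\in L$. Let
$M'(y)=M(y)\cap B$, and let $L_1$ be the set of all $y\in L$ with
$|M'(y)|\geq q/4$.

\medskip

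{\bf Claim 2:} $|L_1|\leq n/4$.

\smallskip

Suppose not. Then $|L_1|>\ell|B|$, and $B$ is nonempty since $L_1$ is.
For $B'\subseteq B$, let $A(B')=\{y\in L_1\mid M'(y)\subseteq B'\}$.
Choose an inclusion-minimal nonempty set $B'\subseteq B$ with
$|A(B')|\geq\ell|B'|$.

For every nonempty $X\subseteq B'$ we have
$|A(B'\setminus X)|\leq\ell|B'\setminus X|$. This follows from
minimality if $X\neq B'$, and from $A(\emptyset)=\emptyset$ if $X=B'$.
Thus $M'(y)$ meets $X$ for at least $\ell|X|$ vertices $y\in A(B')$. By
Hall's theorem there are pairwise disjoint sets $A_b\subseteq A(B')$,
for $b\in B'$, such that $|A_b|=\ell$ and $b\in M'(y)$ for all
$y\in A_b$.

Contract each set $A_b$ into $b$, and delete all remaining vertices
outside $B'$. In the resulting minor, $b$ is adjacent to every other
vertex of $\bigcup_{y\in A_b}M'(y)$. So its degree is at least
$$\frac{\ell q}{4}-\binom{\ell}{2}s-1\;\geq\;
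\frac{5}{2}\,q\lambda-400\lambda^3-1\;>\;2q\lambda.$$
This holds for every $b\in B'$ and contradicts (\ref{dens}), which
proves the claim.

\medskip

{\bf Claim 3:} {\it $F$ has a nonempty bipartite subgraph $Q$ with all
degrees between $\delta$ and $\Delta$, in which every edge lies in at
most $\Delta s$ cycles of length 4 and in at most $\Delta^3s$ cycles of
length 6.}

\smallskip

By Claim 2, the set $L\setminus L_1$ has at least $n/4$ vertices. Each
of its vertices $y$ satisfies $|M(y)\setminus B|>q/4$. So there are at
least $qn/16$ ordered pairs $(y,x)$ with $y\in L\setminus L_1$ and
$x\in M(y)\setminus B$. By considering a random partition, we find a
partition $V(F)=X\cup Y$ such that at least a quarter of these pairs
have $y\in Y$ and $x\in X$. These pairs are the edges of a bipartite
subgraph with at least $\delta n$ edges.

Repeatedly delete vertices of degree less than $\delta$ from this
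subgraph. Fewer than $\delta n$ edges are lost, so a nonempty graph $Q$
of minimum degree at least $\delta$ remains. It contains no vertex of
$B$, so its maximum degree is at most $\Delta$. By Claim 1, any two of
its vertices in $Y$ have fewer than $s$ common neighbors in $Q$.

Fix an edge $yx$ of $Q$ with $y\in Y$. For a cycle $yxy'x'$ there are at
most $\Delta$ choices of $y'$, and then fewer than $s$ choices of $x'$.
For a cycle $yxy'x'y''x''$ there are at most $\Delta^3$ choices of
$y',x',y''$, and then fewer than $s$ choices of $x''$. This proves the
claim.

\medskip

Now we contract random stars in $Q$. Let
$$\rho=q^{-4/5}\quad\text{and}\quad
p=\frac{2}{\rho\delta}=128\,q^{-1/5}\leq 1.$$
Declare each vertex of $Q$ a {\it center} with probability $p$, and
{\it mark} each edge of $Q$ with probability $\rho$, all independently.
If a vertex is not a center but is joined to some center by a marked
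edge, then attach it to one such center. Each center forms a {\it star}
with the vertices attached to it, possibly none. The stars are pairwise
disjoint. A given vertex lies in no star with probability at most
$(1-p\rho)^{\delta}\leq \exp(-2)<1/7$.

Call an edge $e$ of $Q$ {\it good} if it joins two different stars and
no other edge of $Q$ joins the same two stars. If $e$ is not good, then
one of the following occurs.

\medskip

{\bf (a) \boldmath An end of $e$ lies in no star.}

\smallskip

This has probability less than $2/7$.

\medskip

{\bf (b) \boldmath Both ends of $e$ lie in the same star.}

\smallskip

Since $Q$ has no triangle, one end of $e$ is the center of this star. So
$e$ is marked, which has probability $\rho$.

\medskip

{\bf (c) \boldmath The edge $e$ and another edge $e'$ join the same two
stars.}

\smallskip

In each of the two stars, the ends of $e$ and $e'$ are joined by a path
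of at most two marked edges. These paths form a cycle with $e$ and $e'$.
Since $Q$ is bipartite, the cycle has length 4 or 6. All its edges other
than $e$ and $e'$ are marked. Summing over the cycles through $e$ and
the positions of $e'$, we see from Claim 3 that this case has
probability at most
$$3\Delta s\rho^2+5\Delta^3s\rho^4=O(q^{-1/5}\lambda^7).$$

For large $q$ it follows that each edge is good with probability at
least $1/2$. Let $J$ be the minor obtained from $Q$ by contracting every
star and deleting all other vertices. Distinct good edges give distinct
edges of $J$. Since $|E(Q)|\geq\delta|V(Q)|/2$, the expected value of
$|E(J)|$ is at least $\delta|V(Q)|/4$. The expected value of $|V(J)|$ is
$p|V(Q)|$. Taking expectations in (\ref{dens}) gives
$\delta/4\leq q\lambda p$, that is, $q^{1/5}\leq 2^{15}\lambda$. This is
false for large $q$. \hfill $\Box$

\medskip

{\bf Proof of Theorem \ref{exact}.} Let $k_0=q_0+3$, where we may assume
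$q_0\geq 1$. Let $k\geq k_0$ and $G\in\M_k$. No subgraph of $G$ has a
$K_{k+1}$-minor. By Lemma~\ref{cover} with $q=k-3$, the graph $G$ is
$(k-3)$-thin. Now Lemma~\ref{main} with $U=V(G)$ gives a dynamic
$k$-coloring of $G$. \hfill $\Box$

\section{Open problems}

The constant $k_0$ given by our proof is very large. Below it a gap of
one color remains, and we know no graph that needs the additional color
when $k\geq 5$.

\begin{prob}
Is\/ $\chi_d(G)\leq k$ for all\/ $k\geq 5$ and all\/ $G\in\M_k$? In
particular, does every\/ $K_6$-minor-free graph have a dynamic
5-coloring?
\end{prob}

The proof of Lemma~\ref{main} gives the same color to many vertices, so
it does not carry over to list colorings.

\begin{prob}
Let\/ $k$ be large and let every minor of\/ $G$ be\/ $k$-choosable. Does\/
$G$ have a dynamic coloring from every assignment of lists of size\/
$k$?
\end{prob}

\end{document}
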